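\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\cN}{\mathcal N}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rmq}{Remark}

\begin{document}
\title[Optimal Strichartz estimates in a model convex domain]{Optimal Strichartz estimates for the Schr\"odinger equation in a model convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Strichartz estimates for the semi-classical Schr\"odinger equation with Dirichlet boundary condition in the anisotropic Friedlander model of a strictly convex domain of dimension $d\geq3$. Although dispersion loses $1/4$, the Strichartz estimates lose exactly the $1/6$ due to gallery modes. The endpoint is included and there is no additional $\epsilon$ loss. For $d=2$ we obtain the optimal estimates in $L^q_tL^r_{x,y}$ when $r<14$, and improve the known ones when $r\geq14$.
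\end{abstract}
\maketitle

\section{Introduction}

Let $d\geq 2$ and let $Q$ be a positive definite quadratic form on $\R^{d-1}$. The Friedlander model for the interior of a strictly convex domain is
\[
\Omega_d=\{(x,y):x>0,\ y\in\R^{d-1}\},\qquad \Delta_F=\partial_x^2+\Delta_y+xQ(\partial_y).
\]
For $h\in(0,1)$ we study the equation
\begin{equation}\label{scl}
ih\partial_tv_h-h^2\Delta_Fv_h=0,\qquad v_h|_{t=0}=v_0,\qquad v_h|_{\partial\Omega_d}=0.
\end{equation}
Fix any $T_0>0$. For $q,r\in[2,\infty]$, let $C_{q,r}(h)$ be the best constant in
\[
\|v_h\|_{L^q([-T_0,T_0],L^r(\Omega_d))}\leq C_{q,r}(h)\|v_0\|_{L^2(\Omega_d)},\qquad v_0=\mathbf 1_{[0,1]}(-h^2\Delta_F)v_0,
\]
and write $\beta=\frac12-\frac1r$ throughout. The scale-invariant estimate is
\begin{equation}\label{inv}
C_{q,r}(h)\lesssim h^{-(d\beta-1/q)}.
\end{equation}
In $\R^d$, and on compact manifolds without boundary \cite{BGT}, its analogue holds for $1/q\leq d\beta/2$, except at $(q,r,d)=(2,\infty,2)$. One speaks of a loss $\nu$ when it holds for $1/q\leq(d/2-\nu)\beta$.

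For an arbitrary smooth boundary, Blair, Smith and Sogge \cite{BSS} obtained scale-invariant estimates in a smaller range. Following \cite{SS}, they work on time intervals in which a wave is reflected a bounded number of times. In the model domain, Ivanovici \cite{Iva10} showed that gallery modes force a loss of at least $1/6$. Extending the work \cite{ILP14} on waves, she then proved in \cite{Iva23} that the dispersive estimate for \eqref{scl} holds with a sharp loss of $1/4$, and deduced Strichartz estimates with the same loss. Whether $1/6$ is the true loss was left open there.

More recently, in \cite{Iva25}, she used van der Corput's derivative tests to obtain the loss $\frac16+\frac5{114}=\frac4{19}$ for a one-dimensional analogue, the quantum bouncing ball. That paper announces the same loss for $d\geq2$, without proof. It also conjectures a loss $\frac16+\epsilon$ in every dimension, as a consequence of unproved optimal bounds for exponential sums. To our knowledge, $1/4$ has remained the best proved loss for $d\geq2$.

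We prove the conjectured Strichartz estimates in the model domain for $d\geq3$, unconditionally and without $\epsilon$.

\begin{thm}\label{thm1}
Let $d\geq2$ and $q,r\in[2,\infty]$. If $d=2$, assume that $r<14$. Then, as $h\to0$,
\[
C_{q,r}(h)\sim h^{-\mu},\qquad \mu=\max\Big\{d\beta-\frac1q,\ \Big(\frac d2+\frac16\Big)\beta\Big\}.
\]
In particular, \eqref{inv} holds if and only if $\frac1q\leq\big(\frac d2-\frac16\big)\big(\frac12-\frac1r\big)$.
\end{thm}

For $d\geq3$ the endpoint pair is $(2,r_d)$ with $r_d=\frac{2(3d-1)}{3d-7}$. In dimension three it is $(2,8)$, against $(2,10)$ in \cite{Iva23}. For the remaining exponents in dimension two we have a partial result.

\begin{thm}\label{thm2}
Let $d=2$ and $14\leq r\leq\infty$. Then \eqref{inv} holds when $\frac1q+\frac{10}{19r}<\frac{15}{38}$.
\end{thm}

At $r=\infty$ this gives $q>38/15$, where \cite{Iva23} gives $q\geq8/3$ and the expected range is $q\geq12/5$. Thus Theorem \ref{thm2} reaches every loss larger than the one announced in \cite{Iva25} at $r=\infty$, and goes below that loss for finite $r$. We do not obtain the optimal range for $d=2$, $r\geq14$, and we do not treat general convex domains.

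Pointwise bounds on the Green function meet two obstacles. First, the swallowtail singularities of \cite{Iva23} are present throughout an interval of times, so that integrating the dispersive estimate in time does not remove them. Second, after many reflections the Green function is an exponential sum whose optimal pointwise bound is unknown. We use the fact that, at a \emph{fixed tangential frequency}, large values are rare in time. Plancherel's theorem in $y$ turns this into a gain on $L^2$, which we interpolate with the large values, in the spirit of Bourgain's argument on the torus \cite{Bo}. For few reflections, rarity comes from the short time that a ray spends near its highest point. For many reflections, it comes from a sixth moment estimate, which we deduce from the decoupling theorem of Bourgain and Demeter \cite{BD}. The two representations of the Green function that we use, by reflections and by eigenmodes, are those of \cite{Iva23}, and the use of derivative tests on the second one comes from \cite{Iva25}.

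Implicit constants may depend on $d$, $Q$, $T_0$, the exponents and the small number $\epsilon>0$. The letter $c$ in an exponent denotes a positive constant, and $\langle z\rangle=(1+|z|^2)^{1/2}$.

\section{The propagator: spectral decomposition and short times}

\subsection{Airy functions and stationary phase}
Let $-\omega_k$, $k\geq1$, be the zeros of $\Ai$, with $2<\omega_1<\omega_2<\cdots$. The following facts are in \cite[Lemmas 1--3]{ILP21} and are recalled in \cite[Section 2]{Iva23}. The bounds on the derivatives of $\ell$ hold because the Airy asymptotics may be differentiated.

\begin{lemma}\label{lemL}
There is a real analytic function $L$ with $L'>0$, $L(\omega_k)=2\pi k$ and
\[
L(\omega)=\tfrac43\omega^{3/2}+\tfrac\pi2+\ell(\omega),\qquad \ell^{(j)}(\omega)=O(\omega^{-3/2-j})\quad(\omega\geq\tfrac12).
\]
For $\theta\neq0$, the functions $e_k(x,\theta)=(2\pi Q(\theta)^{1/3}/L'(\omega_k))^{1/2}\Ai(xQ(\theta)^{1/3}-\omega_k)$ form an orthonormal basis of $L^2(\R_+)$. They are Dirichlet eigenfunctions of $-\partial_x^2+|\theta|^2+xQ(\theta)$, with eigenvalues $\lambda_k(\theta)=|\theta|^2+\omega_kQ(\theta)^{2/3}$. For $\phi\in C_0^\infty(\R)$,
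\begin{equation}\label{poisson}
2\pi\sum_{k\geq1}\frac{\phi(\omega_k)}{L'(\omega_k)}=\sum_{n\in\Z}\int e^{inL(\omega)}\phi(\omega)\,d\omega .
\end{equation}
\end{lemma}

In particular, where $\omega\sim K^2$ with $K\geq1$, we have $L'\sim K$ and the spacing of the $\omega_k$ is $\sim1/K$. We next split the Airy function according to its frequency $\xi$.

\begin{lemma}\label{lemA}
One can write $\Ai(-z)=\sum_AA(z)$, with one term of scale $\xi=1$ and two terms of each scale $\xi=2,4,8,\dots$, so that
\begin{equation}\label{Afour}
A(z)=\int e^{i(\zeta^3/3-\zeta z)}b(\zeta/\xi)\,d\zeta
\end{equation}
with $b$ in a bounded subset of $\mathcal S(\R)$. For $\xi\geq2$ one has in addition
\begin{equation}\label{Awkb}
A(z)=\xi^{-1/2}a(z/\xi^2)e^{\pm\frac23iz^{3/2}}
\end{equation}
with $a$ in a bounded subset of $C_0^\infty((\frac18,8))$.
\end{lemma}

\begin{proof}
Insert a dyadic partition of unity, with terms $\chi(\pm\zeta/\xi)$ and $\chi\in C_0^\infty((\frac12,2))$, in the integral defining $\Ai(-z)$. By stationary phase, the piece of scale $\xi\geq2$ is a function \eqref{Awkb} plus a remainder whose derivatives are all $O((\xi^2+|z|)^{-M})$ for every $M$. The Schwartz seminorms of this remainder are $O(\xi^{-\infty})$, so removing it preserves \eqref{Afour}. Add all the remainders to the piece of scale $1$.
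\end{proof}

Integrals in the tangential frequency will be handled as follows. Let $\varphi(\eta)=v\cdot\eta-|\eta|^2+\chi(\eta)$ on $\R^{d-1}$, where $\chi$ is real, small in $C^2$, and has bounded derivatives of all orders. Let $\eta_c$ be its critical point. For $\Lambda\geq1$ put $\Phi(w)=\Lambda(\varphi(\eta_c+\Lambda^{-1/2}w)-\varphi(\eta_c))$.

\begin{lemma}\label{lemSP}
For each $m\geq0$ there is $M$ such that, uniformly in $v$, $\Lambda$ and $a\in C_0^\infty$,
\[
\Big|\int e^{i\Phi(w)}a(w)\,dw\Big|\lesssim\max_{|\alpha|\leq M}\sup_w\langle w\rangle^{-m}|\partial^\alpha a(w)|.
\]
\end{lemma}

\begin{proof}
We have $|\nabla\Phi|\sim|w|$, and the derivatives of $\Phi$ of order at least two are bounded. Each integration by parts with $\langle\nabla\Phi\rangle^{-2}(1-i\nabla\Phi\cdot\nabla)$ therefore gains $\langle w\rangle^{-1}$.
\end{proof}

If $\chi$ depends smoothly on parameters, the derivatives of $\Phi$ in these parameters are $O(\langle w\rangle^2)$. Hence the lemma also controls the derivatives of the integral in the parameters.

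\subsection{Localization and rescaling}
We shall work with three families of exponents, each satisfying $1/q=(d/2-\nu)\beta$:
\begin{itemize}
\item[(a)] $d\geq3$, $\nu=1/6$, $q=2$, $r=r_d\leq8$;
\item[(b)] $d=2$, $\nu=1/6$, $8\leq r<14$;
\item[(c)] $d=2$, $4/19<\nu\leq1/4$, $r=\infty$.
\end{itemize}
For these, after rescaling and reversing time, \eqref{inv} reads
\begin{equation}\label{goal}
\|e^{it\Delta_F}f\|_{L^q([-T_0h,T_0h],L^r)}\lesssim h^{-2\nu\beta}\|f\|_2,\qquad f=\mathbf 1_{[0,1]}(-h^2\Delta_F)f.
\end{equation}

Take the Fourier transform of $f$ in $y$ and expand it in the basis $(e_k)$. Split it into the pieces on which
\[
S^3\leq|\theta|<2S^3,\qquad K^2\leq\omega_k<4K^2,\qquad S^3\in2^{\Z},\quad K\in\{1,2,4,\dots\}.
\]
Only $S^3\leq1/h$ and $KS^2\lesssim1/h$ occur. In each piece, take $(S^4t,S^2x,S^2y)$ as new variables. The tangential frequency is then of size $S$, and the time interval is contained in $[-T_0S,T_0S]$. The ratio of the two norms in \eqref{goal} is $S^{4\nu\beta}$ times the same ratio in the new variables.

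Fix real cut-offs $\psi\in C_0^\infty(\{\frac12<|\eta|<4\})$ and $\rho\in C_0^\infty((\frac12,8))$, equal to $1$ on $\{1\leq|\eta|\leq2\}$ and on $[1,4]$ respectively. Let $g$ be a smooth positive function on $\R^{d-1}$, constant outside a compact set and equal to $Q^{1/3}$ for $\frac14\leq|\eta|\leq8$. With $\eta=\theta/S$ and $g=g(\eta)$, define $T=T_{S,K,A}$ on $L^2(\R^{d-1};\ell^2)$ by
\[
Tc(t,x,y)=\sum_k\int e^{i(y\cdot\theta-t|\theta|^2-t\omega_kg^2)}\psi(\eta)\frac{\rho(\omega_k/K^2)}{L'(\omega_k)^{1/2}}A(\omega_k-xg)\,c_k(\theta)\,d\theta .
\]
Each rescaled piece of the solution is $\sum_AT_{S,K,A}c$, where $\|c\|_2$ is comparable to the norm of its data. As $x>0$, only the scales $\xi\leq8K$ contribute. In these variables $K$ is the order of the time between two reflections.

\begin{prop}\label{propshort}
Let $0\leq\nu'\leq\frac12$, $q\geq2$, $1/q=(d/2-\nu')\beta$ and $(q,r)\neq(2,\infty)$. For every $S>0$ and every interval $I$ with $|I|\leq K$,
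\[
\|T\|_{L^2\to L^q(I,L^r)}\lesssim(\xi\min(\xi,S))^{\nu'\beta}.
\]
\end{prop}

\begin{proof}
We may assume $I=[0,K]$. Replace the sum over $k$ by an integral, and set
\[
U(t)c=\iint e^{i(y\cdot\theta-t|\theta|^2-t\omega g^2)}\psi(\eta)A(\omega-xg)\,c(\omega,\theta)\,d\omega\,d\theta,\qquad \mathcal F=\int_IU(t)^*F(t)\,dt.
\]
Then $(T^*F)_k=\rho(\omega_k/K^2)L'(\omega_k)^{-1/2}\mathcal F(\omega_k,\cdot)$. The Sobolev inequality on intervals of length $\sim1/K$ gives
\[
\|T^*F\|_2^2\lesssim\|\mathcal F\|_2^2+\|K^{-1}\partial_\omega\mathcal F\|_2^2 .
\]
The function $K^{-1}\partial_\omega\mathcal F$ is a sum of two terms of the same kind as $\mathcal F$. In the first, $F$ is replaced by $tF/K$ and there is a bounded factor $ig^2$. In the second, $A$ is replaced by $A'/K$, which is again of the form \eqref{Afour}. It is therefore enough to prove the estimate for $U$, using only \eqref{Afour}.

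By Plancherel's theorem $U(t)$ is uniformly bounded on $L^2$. To compute the kernel of $U(s+t)U(s)^*$, insert \eqref{Afour} twice. The integral in $\omega$ forces $\zeta'=\zeta+tg^2$. Writing $\zeta=\sigma/g-tg^2/2$, we obtain a localized form of the Stark propagator:
\[
2\pi\iint e^{i(\sigma(x-x')-t\sigma^2)}e^{i((y-y')\cdot\theta-t\Psi)}m(\sigma/\xi,\eta)\,d\sigma\,d\theta,\qquad \Psi=S^2|\eta|^2+\frac{x+x'}2Q(\eta)+\frac{t^2}{12}Q(\eta)^2.
\]
Here
\[
m(u,\eta)=\psi(\eta)^2g^{-1}\,b\Big(\frac ug-\frac{tg^2}{2\xi}\Big)\,\bar b\Big(\frac ug+\frac{tg^2}{2\xi}\Big)
\]
stays in a bounded set of Schwartz functions.

Since $x,x'\geq0$, the function $\Psi$ is a number $\geq S^2$ times a convex combination of $|\eta|^2$, $Q$ and $Q^2$. These have positive definite Hessians on the support of $\psi$. By stationary phase, the integral in $\theta$ contributes $\min(S,|t|^{-1/2})^{d-1}$. The integral in $\sigma$ contributes $\xi$ trivially. It contributes $|t|^{-1/2}$ if we first write $m$ as a Fourier integral in $u$, which makes it a Fresnel integral. So the kernel is bounded by a constant times
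\[
\min(\xi,|t|^{-1/2})\min(S,|t|^{-1/2})^{d-1}\leq(\xi\min(\xi,S))^{\nu'}|t|^{-(d/2-\nu')}.
\]
The theorem of Keel and Tao \cite{KT}, with time rescaled to absorb the constant, gives the result.
\end{proof}

The rest of the work goes into the following bound.

\begin{prop}\label{propmain}
In each of the cases (a), (b), (c), and for $S\geq1$,
\[
\sum_{K\leq S}\sum_A\|T_{S,K,A}\|_{L^2\to L^q([-T_0S,T_0S],L^r)}\lesssim S^{2\nu\beta}.
\]
\end{prop}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm1} and \ref{thm2}]
If $K>S$, the interval $[-T_0S,T_0S]$ is covered by $O(1)$ intervals of length $K$. Proposition \ref{propshort} then bounds the sum over $A$ by $(KS)^{\nu\beta}$. With Proposition \ref{propmain}, the constant in \eqref{goal} is bounded by a constant times
\[
\sum_{S^3\leq1/h}S^{4\nu\beta}\Big(S^{2\nu\beta}+\sum_{K\lesssim h^{-1}S^{-2}}(KS)^{\nu\beta}\Big)\lesssim h^{-2\nu\beta}.
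\]
This proves \eqref{inv} in cases (a), (b), (c). Interpolation with $(q,r)=(\infty,2)$ gives \eqref{inv} on the line $1/q=(d/2-1/6)\beta$, for $r\leq r_d$ if $d\geq3$ and for $r<14$ if $d=2$. H\"older's inequality in time then gives the bound $h^{-(d/2+1/6)\beta}$ for smaller $q$.

For larger $r$ we use Bernstein's inequality. The Dirichlet form of $-\Delta_F$ dominates $\int|\nabla u|^2$. By Nash's inequality, $e^{h^2\Delta_F}$ thus maps $L^{r_1}$ to $L^r$, for $r_1\leq r$, with norm $O(h^{-d(1/r_1-1/r)})$; see \cite[Section 2.4]{Da}. We apply this to $v_h=e^{h^2\Delta_F}(e^{-h^2\Delta_F}v_h)$, noting that $\|e^{-h^2\Delta_F}v_0\|_2\leq e\|v_0\|_2$. This completes the upper bound in Theorem \ref{thm1}.

For $d=2$, the set of $(1/r,1/q)$ for which \eqref{inv} holds is convex. It contains the points $(1/r,0)$, and its closure contains $(\frac1{14},\frac5{14})$ by (b) and $(0,\frac{15}{38})$ by (c). Theorem \ref{thm2} follows.
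\end{proof}

\section{Strichartz estimates after many reflections}

We prove Proposition \ref{propmain} by estimating $TT^*$. Up to a constant, its kernel is $G(t-s,x,x',y-y')$, where
\[
G(t,x,x',y)=\sum_k\int e^{i(y\cdot\theta-t|\theta|^2-t\omega_kg^2)}\psi(\eta)^2\frac{\rho(\omega_k/K^2)^2}{L'(\omega_k)}A(\omega_k-xg)\bar A(\omega_k-x'g)\,d\theta .
\]
Two large constants will be used: first $C_0$, which depends only on $Q$, and then a dyadic number $N_0$. Make a Whitney decomposition of $[-T_0S,T_0S]^2$, stopping at side length $N_0K$ along the diagonal. The other squares $I\times I'$ have side length
\[
\tau=NK\leq2T_0S,\qquad N\geq N_0\ \text{dyadic},
\]
and $\tau\leq|t-s|\leq4\tau$ on them. Each interval belongs to $O(1)$ squares. The number $N$ measures the number of reflections. Note that $K/S\leq2T_0/N_0$ is as small as we wish whenever such squares exist.

For given $S,K,A,N$ and any $q,r\in[2,\infty]$, define
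\[
\cN_{q,r}=\tau^{(d-1)\beta-2/q}\sup_{I,I'}\|\mathbf 1_ITT^*\mathbf 1_{I'}\|_{L^{q'}L^{r'}\to L^qL^r},\qquad V=\tau^{\frac{d-1}2}\sup_{\tau\leq t\leq4\tau}\|G(t,\cdot)\|_\infty .
\]
By taking adjoints we may always assume $t-s>0$. In cases (a), (b), (c), Proposition \ref{propshort} handles the squares along the diagonal. As $q\geq2$, summing over the squares of each size gives
\begin{equation}\label{whitney}
\|T\|_{L^2\to L^q([-T_0S,T_0S],L^r)}\lesssim\xi^{2\nu\beta}+\sum_N\big(\tau^{(1-2\nu)\beta}\cN_{q,r}\big)^{1/2}.
\end{equation}

By interpolation, $\log\cN_{q,r}$ is convex in $(1/q,1/r)$. By H\"older's inequality, $\cN_{q,r}$ is nondecreasing in $q$. Moreover
\begin{equation}\label{basic}
\cN_{\infty,\infty}\lesssim V,\qquad \cN_{2,2}\lesssim\xi/K .
\end{equation}
The first bound is immediate. For the second, fix $x$ and $\theta$. The frequencies $\omega_kg^2$ are separated by $\gtrsim1/K$ and $|I|\geq K$, so
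\[
\int_I\Big|\sum_ka_ke^{-it\omega_kg^2}\Big|^2dt\lesssim\tau\sum_k|a_k|^2 .
\]
Integrating in $x$ and $\theta$, with $\int|A|^2\lesssim\xi$ and $L'\sim K$, gives $\|\mathbf 1_IT\|^2_{L^2\to L^2L^2}\lesssim\tau\xi/K$.

Finally, cutting $I$ and $I'$ into $N$ intervals each, we deduce from Proposition \ref{propshort} that
\begin{equation}\label{cut}
\cN_{q,r}\lesssim\tau^{(d-1)\beta}K^{-2/q}\xi^{4\nu'\beta}\qquad\text{if }\ 1/q=(d/2-\nu')\beta,\ \ q\geq2,\ \ (q,r)\neq(2,\infty).
\end{equation}

The next three propositions are proved in Section \ref{secproofs}.

\begin{prop}\label{propfew}
If $N\leq C_0K$, then $V\lesssim(K/(N\xi))^{1/3}+\xi N^{1/2}K^{-3/2}$.
\end{prop}

\begin{prop}\label{propmany}
There is $\epsilon_1\in(0,1)$ such that the following hold for $N\geq C_0K$:
\begin{enumerate}
\item[(i)] $V\lesssim\xi$;
\item[(ii)] $V\lesssim\xi^{-1}(K/N)^{1/2}+\xi N^{1/2}K^{-3/2}$ if $\xi\geq2$;
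\item[(iii)] $V\lesssim K^{-1/60}$ if $N\leq K^{1+2\epsilon_1}$ and $\xi\geq K^{1-\epsilon_1}$;
\item[(iv)] $V\lesssim\tau^{5/38}$.
\end{enumerate}
\end{prop}

\begin{prop}\label{propsix}
Let $N\geq C_0K$, $\xi\geq2$ and $N\xi^2\geq K^2$. Put $H=\min(K,(N/K)^{1/2})$. Then, for every $\epsilon>0$,
\[
\cN_{12,12}^6\lesssim K^\epsilon(\xi/K)^2H^{-1}.
\]
\end{prop}

\subsection{Case $N\leq C_0K$}
Proposition \ref{propfew} implies $V\lesssim(K/N)^{1/3}$. We claim that in cases (a) and (b)
\begin{equation}\label{gainfew}
\cN_{q,r}\lesssim K^{-c}+(\xi N/K^2)^c .
\end{equation}

In case (a), \eqref{basic} and Proposition \ref{propfew} give
\[
\cN_{8,8}^4\lesssim V^3\xi/K\lesssim N^{-1}+(\xi/K)^4(N/K)^{3/2}.
\]
Since $r_d\leq8$ and $\cN_{2,2}\lesssim1$, it follows that $\cN_{2,r_d}\lesssim N^{-c}+(\xi N/K^2)^c$. This suffices when $N$ exceeds a fixed small power of $K$. For smaller $N$, use \eqref{cut} with $\nu'=0$, which gives $\cN_{2,2d/(d-2)}\lesssim NK^{-1/d}$. Interpolate with $\cN_{2,\infty}\lesssim K^{1/3}$, which receives the weight $\vartheta=\frac2{(3d-1)(d-2)}$. As $\vartheta/3<(1-\vartheta)/d$, we get $\cN_{2,r_d}\lesssim NK^{-c}$, and \eqref{gainfew} follows.

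In case (b), \eqref{cut} and \eqref{basic} give
\[
\cN_{1/\beta,r}\lesssim(N/K)^\beta,\qquad\cN_{r,r}\lesssim(\xi/K)^{2/r}(K/N)^{2\beta/3}.
\]
We have $1/q=5\beta/6=(1-\vartheta)\beta+\vartheta/r$, with $0<\vartheta\leq1/4$ because $r\geq8$. Hence $\cN_{q,r}\lesssim(N/K)^{\beta(1-5\vartheta/3)}(\xi/K)^{2\vartheta/r}$, which implies \eqref{gainfew}.

In case (c), take $\nu'>0$ small and $q_0=2/(1-\nu')$. Then \eqref{cut} gives $\cN_{q_0,\infty}\lesssim(N/K)^{1/2}K^{3\nu'}$. Interpolate with $\cN_{\infty,\infty}\lesssim(K/N)^{1/3}$. The first bound receives the weight $q_0/q\geq3/4$, so
\begin{equation}\label{gainc}
\cN_{q,\infty}\lesssim K^{3\nu'}\lesssim\tau^{5/38}.
\end{equation}

\subsection{Case $N\geq C_0K$}
We claim that
\begin{equation}\label{gainmany}
\cN_{r,r}\lesssim K^{-c}\qquad\text{for }2<r<14 .
\end{equation}
As $\cN_{2,2}\lesssim1$, it is enough to consider $12\leq r<14$.

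If $\xi=1$ or $N\xi^2\leq K^2$, then $V\lesssim1$ by Proposition \ref{propmany} (i), (ii), and $\cN_{2,2}\lesssim K^{-1/2}$ by \eqref{basic}. This proves \eqref{gainmany}. Under the hypotheses of (iii), it follows from $V\lesssim K^{-1/60}$.

In the remaining case Proposition \ref{propsix} applies, and $KH/\xi\gtrsim K^{\epsilon_1}$. Also $V\lesssim H\xi/K$ by (i) and (ii). Therefore
\[
\cN_{r,r}^{r/2}\lesssim\cN_{12,12}^6V^{r/2-6}\lesssim K^\epsilon(\xi/K)^{r/2-4}H^{r/2-7}\lesssim K^\epsilon(KH/\xi)^{r/2-7},
\]
and we take $\epsilon$ small.

\subsection{Proof of Proposition \ref{propmain}}
The first term of \eqref{whitney} has sum $O(S^{2\nu\beta})$ over dyadic $\xi\leq8K$ and $K\leq S$. In the second term we first sum over $\xi$ and $K$ with $\tau$ fixed.

In cases (a) and (b) we have $q\leq r$ and $(1-2\nu)\beta=4\nu\beta$. By \eqref{gainfew} and \eqref{gainmany},
\[
\sum_{K,\xi}\cN_{q,r}^{1/2}\lesssim\sum_KK^{-c}\log(2K)+\sum_{K^2\gtrsim\tau}(\tau/K^2)^c\lesssim1 .
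\]
The sum of $\tau^{2\nu\beta}$ over dyadic $\tau\lesssim S$ is $O(S^{2\nu\beta})$.

In case (c), $\cN_{q,\infty}\lesssim\tau^{5/38}$ by \eqref{gainc} and Proposition \ref{propmany} (iv), and there are $O(\log^2\tau)$ pairs $(K,\xi)$. The condition $\nu>4/19$ means precisely that $\frac12-\nu+\frac5{38}<2\nu$. So the sum is again $O(S^{2\nu\beta})$.\qed

\subsection{Optimality}
The two lower bounds in Theorem \ref{thm1} are known, and we recall the examples.

Let $f_0$ be a bump function of width $Ch$ at an interior point, with $C$ so large that $\|h^2\Delta_Ff_0\|_2\leq\|f_0\|_2/10$. Take $v_0=\mathbf 1_{[0,1]}(-h^2\Delta_F)f_0$. For $|t|\leq h/10$ we have $|\langle v_h(t),f_0\rangle|\gtrsim\|f_0\|_2^2$. H\"older's inequality gives $C_{q,r}(h)\gtrsim h^{-(d\beta-1/q)}$.

Next, as in \cite{Iva10}, take the gallery mode $\hat v_0(x,\theta)=e_1(x,\theta)\chi(h^{1/2}(\theta-\theta_0))$, where $|\theta_0|=1/(2h)$ and $\chi\geq0$ is a bump function. Then $\|v_0\|_2\sim h^{-(d-1)/4}$. For a small $c>0$, the phase of the integral defining $v_h$ is almost constant when $|t|\leq c$ and $|y+th\nabla\lambda_1(\theta_0)|\leq ch^{1/2}$. If also $ch^{2/3}\leq x\leq h^{2/3}$, then $|v_h|\sim h^{-1/3-(d-1)/2}$. Hence $C_{q,r}(h)\gtrsim h^{-(d/2+1/6)\beta}$.

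\section{Proofs of Propositions \ref{propfew}, \ref{propmany} and \ref{propsix}}\label{secproofs}

Throughout this section $y=tSv$ and $t\in[\tau,4\tau]$, unless stated otherwise. All bounds are uniform in $v\in\R^{d-1}$ and $x,x'\geq0$.

\subsection*{Proof of Proposition \ref{propfew}}
Apply \eqref{poisson} and substitute $\omega=g(\eta)E$. This gives $G=\sum_{n\in\Z}G_n$, with
\[
G_n=S^{d-1}\iint e^{i(tS^2(v\cdot\eta-|\eta|^2)-tEg^3+nL(gE)+g^{3/2}\Sigma(E))}m(E,\eta)\,d\eta\,dE .
\]
Here $\Sigma=\pm\frac23((E-x)^{3/2}-(E-x')^{3/2})$ if $\xi\geq2$, and $\Sigma=0$ if $\xi=1$. The amplitude satisfies
\begin{equation}\label{amp}
|\partial_E^j\partial_\eta^\alpha m|\lesssim\xi^{-1-2j}\langle(E-x)/\xi^2\rangle^{-2}.
\end{equation}
In the variable $E$ it is supported in an interval $\mathcal I$ on which $E\sim K^2$ and, if $\xi\geq2$, $E-x\sim E-x'\sim\xi^2$.

Suppose first that $|n|\geq C_1N$, with $C_1$ large. The $E$-derivative of the phase has size $|n|K$. For $j\geq1$, the derivative $\partial_E^j\partial_\eta^\alpha$ of the phase is $O(|n|K\xi^{2-2j})$. So each integration by parts in $E$ gains $(|n|K)^{-1}$ and preserves \eqref{amp}. If $|n|K^3\ll tS^2$, we then apply Lemma \ref{lemSP} in $\eta$. Otherwise we use $S^{d-1}\lesssim\tau^{-(d-1)/2}(|n|K^3)^{(d-1)/2}$. Altogether these $n$ contribute $O(K^{-10})$ to $V$.

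Now let $|n|\leq C_1N$. Since $N\lesssim K$, the factor $e^{in(\pi/2+\ell(gE))}$ can be absorbed in $m$. Put $\Sigma_n=\frac43nE^{3/2}+\Sigma$. The remaining phase is
\[
tS^2\Big(v\cdot\eta-|\eta|^2-\frac E{S^2}g^3+\frac{\Sigma_n(E)}{tS^2}g^{3/2}\Big),
\]
in which the coefficients of $g^3$ and $g^{3/2}$ are $O(K^2/S^2)$. Lemma \ref{lemSP} gives
\[
G_n=t^{-\frac{d-1}2}\int e^{i\Psi_n(E)}m_n(E)\,dE,
\]
where $\Psi_n$ is the critical value of the phase and $m_n$ satisfies \eqref{amp}.

Let $\Gamma=g(\eta_c)^{3/2}\sim1$. It is a smooth function of the two coefficients above, with bounded derivatives. Since $|\Sigma_n'|\lesssim\tau$ and $|\Sigma_n''|\lesssim N/K+1/\xi$, we have $\Gamma'=O(S^{-2})$ and $\Gamma''=O(S^{-4}+|\Sigma_n''|\tau^{-1}S^{-2})$. Consequently $\Psi_n'=\Gamma Z_n$ with $Z_n=\Sigma_n'-t\Gamma$, and
\begin{equation}\label{Psi}
\Psi_n''=\Gamma\Sigma_n''+O\Big(\frac NK\cdot\frac{K^2}{S^2}\Big),\qquad \Psi_n'''=\Gamma\Sigma_n'''+O\Big(\frac1{S^2}\Big(\frac NK+\frac1\xi\Big)\Big).
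\end{equation}
Treating $n$ as a real variable, we also have $\partial_nZ_n=2E^{1/2}+O(K^3/S^2)\sim K$.

Both quantities in \eqref{Psi} are $O(1)$. Two integrations by parts with $\langle\Psi_n'\rangle^{-2}(1-i\Psi_n'\partial_E)$ give
\begin{equation}\label{ibp}
\tau^{\frac{d-1}2}|G_n|\lesssim\xi^{-1}\int_{\mathcal I}\langle Z_n(E)\rangle^{-2}\langle(E-x)/\xi^2\rangle^{-2}dE .
\end{equation}
Summing over $n$ inside the integral, we find $V\lesssim\xi$. This settles the case $\xi=1$.

Let $\xi\geq2$, and let $\mathcal E$ be the set of $n$ such that $|Z_n|\leq K$ somewhere on $\mathcal I$. By \eqref{ibp}, the $n\notin\mathcal E$ contribute $O(\xi K^{-2})$ to $V$. For $n\in\mathcal E$ we have $2nE^{1/2}=t\Gamma+O(K)$ at some point, so $n\sim N$. As $Z_n$ varies by $O(K+N\xi^2/K)$ on $\mathcal I$,
\[
\#\mathcal E\lesssim1+N\xi^2/K^2 .
\]
Put $D=|x-x'|\xi^{-3}\lesssim1/\xi$. On $\mathcal I$ we have $|\Sigma''|\sim D$ and $|\Sigma'''|\sim D\xi^{-2}$. We distinguish two cases, with $c_1>0$ a small constant.

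If $D\leq c_1N/K$, then $|\Psi_n''|\gtrsim N/K$ for $n\in\mathcal E$. By van der Corput's lemma each such $n$ contributes $O(\xi^{-1}(K/N)^{1/2})$. Hence
\[
V\lesssim\min\big(\xi,\xi^{-1}(K/N)^{1/2}\big)+\xi N^{1/2}K^{-3/2}.
\]
The minimum is at most $\xi^{1/3}(\xi^{-1}(K/N)^{1/2})^{2/3}=(K/(N\xi))^{1/3}$.

If $D>c_1N/K$, then $\xi\lesssim K/N$ and $\#\mathcal E\lesssim1$. Moreover $|\Sigma'''|\gtrsim\xi^{-2}N/K$. For $N_0$ large, this dominates both $nE^{-3/2}$ and the error term in the formula for $\Psi_n'''$. Van der Corput's lemma for the third derivative bounds each contribution by a constant times $\xi^{-1}(\xi^2K/N)^{1/3}=(K/(N\xi))^{1/3}$.\qed

\subsection*{Proof of Proposition \ref{propmany}}
We now keep the sum over $k$. Apply Lemma \ref{lemSP} with
\[
\varphi(\eta)=v\cdot\eta-|\eta|^2-\omega S^{-2}g(\eta)^2,\qquad\Lambda=tS^2\gtrsim K^6 ;
\]
the lower bound holds because $S\gtrsim\tau\geq K^2$. Put $g_c(\omega)=g(\eta_c)$ and $\varpi(\omega)=-S^2\varphi(\eta_c)$. These functions depend on $v$ but not on $t$, and
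\begin{equation}\label{gc}
\varpi'=g_c^2,\qquad g_c=g(v/2)+O(K^2/S^2),\qquad g_c^{(j)}=O(S^{-2j}).
\end{equation}
With $\eta=\eta_c+\Lambda^{-1/2}w$,
\[
G=t^{-\frac{d-1}2}\sum_k\frac{\rho(\omega_k/K^2)^2}{L'(\omega_k)}e^{-it\varpi(\omega_k)}\mathcal J(\omega_k),\qquad \mathcal J(\omega)=\int e^{i\Phi(w)}\psi(\eta)^2A(\omega-xg(\eta))\bar A(\omega-x'g(\eta))\,dw .
\]
Write $\tilde z=\omega-xg(\eta)$ and $z=z(x,\omega)=\omega-xg_c(\omega)$. If $x\lesssim K^2$, then $\partial_\omega z=1+O(K^2/S^2)$ and
\begin{equation}\label{zz}
|\partial_\omega^j\partial_w^\alpha(\tilde z-z)|\lesssim K^{-1}S^{-2j}\langle w\rangle .
\end{equation}

Suppose $\xi=1$. Since $x\lesssim K^2+|\tilde z|$, the $w$-derivatives of the amplitude of $\mathcal J$ are $O(\langle\tilde z\rangle^{-2})$, and $\langle z\rangle\lesssim\langle\tilde z\rangle\langle w\rangle$. Lemma \ref{lemSP} gives $|\mathcal J|\lesssim\langle z\rangle^{-2}$. Either $x\lesssim K^2$ and the numbers $z(x,\omega_k)$ are separated by $\gtrsim1/K$, or they all satisfy $|z|\gtrsim K^2$. In both cases $V\lesssim1$.

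Suppose from now on that $\xi\geq2$. Then $G=0$ unless $x,x'\lesssim K^2$. If $z(x,\omega)$ or $z(x',\omega)$ lies outside $[\xi^2/16,16\xi^2]$, the amplitude of $\mathcal J$ is supported in $|w|\gtrsim K$, and $\mathcal J=O(K^{-20})$. We may therefore insert smooth cut-offs restricting $z(x,\omega)$ and $z(x',\omega)$ to $[\xi^2/32,32\xi^2]$. On their support, \eqref{zz} and $\xi\lesssim K$ give
\[
|\partial_\omega^j\partial_w^\alpha(\tilde z^{3/2}-z^{3/2})|\lesssim\xi^{-2j}\langle w\rangle .
\]
Let $\phi(x,\omega)=\pm\frac23z(x,\omega)^{3/2}$, with the sign in \eqref{Awkb}, and let $\omega(k)=L^{-1}(2\pi k)$ for real $k$. By Lemma \ref{lemSP},
\begin{equation}\label{sum}
t^{\frac{d-1}2}G=\frac1{K\xi}\sum_kB(k)e^{if(k)}+O(K^{-10}),\qquad f(k)=-t\varpi(\omega(k))+\phi(x,\omega(k))-\phi(x',\omega(k)).
\end{equation}
The function $B$ depends on $(t,x,x',v)$. It is supported in an interval of length $O(K\xi^2)$ on which $k\sim K^3$, and $|B^{(j)}|\lesssim(K\xi^2)^{-j}$. This proves (i).

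The other assertions follow from (i) when $K$ is bounded, so let $K$ be large. The $j$-th derivative in $k$ of the terms involving $\phi$ is $O(\xi^3(K\xi^2)^{-j})$. From \eqref{gc} and Lemma \ref{lemL} we obtain, for $j\geq1$ and $t\in[\tau/2,5\tau]$,
\begin{equation}\label{fj}
f^{(j)}(k)=-t\,g(v/2)^2\frac{d^j}{dk^j}\Big(\frac{3\pi k}2\Big)^{2/3}\cdot\Big(1+O\big(K^{-2}+N^{-1}(K/\xi)^{2j-3}\big)\Big).
\end{equation}
The main term has size $NK^{3-3j}$. We choose $C_0$ so large that $|f''|\sim N/K^3$.

We use van der Corput's tests \cite[Theorems 5.9, 5.11, 5.13]{Ti}. If $|f^{(j)}|\sim\lambda$ on an interval of length at most $m$, where $m\geq1$, then the sum of $e^{if(k)}$ over this interval is bounded by a constant times
\begin{equation}\label{vdc}
m\lambda^{\frac12}+\lambda^{-\frac12}\ \ (j=2),\qquad m\lambda^{\frac16}+m^{\frac12}\lambda^{-\frac16}\ \ (j=3),\qquad m\lambda^{\frac1{14}}+m^{\frac34}\lambda^{-\frac1{14}}\ \ (j=4).
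\end{equation}
The weight $B$ is removed by partial summation. The first test, with $m\sim K\xi^2$, gives (ii).

For (iii) we use that $(\frac{11}{30},\frac{8}{15})=BA^3B(0,1)$ is an exponent pair \cite[Chapter 3]{GK}. In particular, there are $P$ and $\delta>0$ with the following property. Suppose that the first $P$ derivatives of $f$ agree with those of $Yk^{2/3}$, $Y$ real, up to a relative error $\delta$ on an interval where $k\sim K^3$, and that $|f'|\sim N\geq1$ there. Then the sum of $e^{if(k)}$ over this interval is $O(N^{11/30}K^{8/5})$. By \eqref{fj}, the hypothesis holds when $\xi\geq K^{1-\epsilon_1}$ and $2P\epsilon_1<1$. If also $N\leq K^{1+2\epsilon_1}$, we get $V\lesssim K^{-1/30+2\epsilon_1}$. This proves (iii) for $\epsilon_1$ small.

For (iv) we follow the use of the three tests in \cite{Iva25}, and first show that $V\lesssim N^{1/6}$. This follows from (ii) if $N\leq K^{3/2}$ or $\xi\leq CKN^{-1/3}$. Otherwise, for $C$ large, \eqref{fj} gives $|f'''|\sim NK^{-6}$, and the second test gives
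\[
V\lesssim N^{1/6}+K^{1/2}N^{-1/6}\lesssim N^{1/6}.
\]
This proves (iv) for $N\leq K^{15/4}$. If $N>K^{15/4}$, then by (i) we may assume $\xi\geq\tau^{5/38}\geq K^{5/8}$. Now \eqref{fj} gives $|f^{(4)}|\sim NK^{-9}$, and the third test gives
\[
V\lesssim N^{1/14}K^{5/14}+N^{-1/14}K^{25/28}\lesssim\tau^{1/14}K^{2/7}\leq\tau^{5/38},
\]
since $K\leq\tau^{4/19}$.\qed

\subsection*{Proof of Proposition \ref{propsix}}
For bounded $K$ the claim follows from \eqref{basic} and $V\lesssim\xi$, so let $K$ be large. We first prove a sixth moment estimate along each line $y=tSv$, and then convert it into an operator bound.

For an interval $I$ with center $t_I$, let $W_I(t)=(1+|t-t_I|/|I|)^{-M}$, with $M$ large. We use the decoupling theorem for plane curves \cite[Theorem 1.1 and Section 7]{BD} in its usual weighted form (see \cite{BD2}). Let $\gamma$ be real and bounded in $C^3([0,1])$, with $|\gamma''|\gtrsim1$. Let $\mathcal S\subset[0,1]$ be finite, and put $F_J(t,x)=\sum_{s\in\mathcal S\cap J}c_se^{i(st+\gamma(s)x)}$. If $J$ runs through a partition of $[0,1]$ into intervals of length $\sim\delta$, and $|I|,|X|\gtrsim\delta^{-2}$, then
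\begin{equation}\label{BD}
\|F_{[0,1]}\|_{L^6(W_I\otimes W_X)}^2\lesssim\delta^{-\epsilon}\sum_J\|F_J\|_{L^6(W_I\otimes W_X)}^2 .
\end{equation}
The exponents of the two weights may be chosen independently.

We also need a version with variable coefficients. Results of this type are known \cite{BHS,GGM}. We give the short proof for the weighted form needed here, by the iteration of Pramanik and Seeger \cite{PS}.

\begin{lemma}\label{lemdec}
Let $\phi$ be real and bounded in $C^\infty([0,1]^2)$, with $|\partial_x\partial_s^2\phi|\gtrsim1$. For $R\geq1$ put $F_J(t,x)=\sum_{s\in\mathcal S\cap J}c_se^{i(st+R\phi(x,s))}$. If $|I|\geq R$ and $\delta\in[R^{-1/2},1]$ is dyadic, then
\[
\|F_{[0,1]}\|^2\lesssim R^\epsilon\sum_{|J|=\delta}\|F_J\|^2,
\]
where $J$ is dyadic and the norms are taken in $L^6(\R\times[0,1],W_I(t)\,dt\,dx)$.
\end{lemma}

\begin{proof}
We begin with an observation. Let $|J|=\delta\geq1/|I|$ and $b\geq1$. Let $\vartheta$ be real on $J$, with $|\vartheta'|\lesssim b|I|$ and $|\vartheta^{(j)}|\lesssim b\delta^{-j}$ for $j\geq2$. Then replacing $c_s$ by $c_se^{i\vartheta(s)}$ changes the $L^6(W_I)$ norm of $\sum_{s\in J}c_se^{ist}$ by a factor at most $Cb^{C}$, where $C$ depends on $M$. Indeed, a tangent line to $\vartheta$ produces a translation in $t$ by $O(b|I|)$. The remaining factor can be extended and expanded in a Fourier series on an interval of length $2\delta$, and its $j$-th term produces a translation by $O(|j|/\delta)$.

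We now pass from an interval $J$ of length $\delta\geq R^{-1/2}$ to its subintervals $J'$ of length $\delta'$, where $\delta R^{-1/2}\leq\delta'^2\leq\delta^2$. Divide $[0,1]$ into intervals $X$ of length $\sim(R\delta'^2)^{-1}$, so that $R|X|^2\lesssim\delta^{-2}$. Let $x_0$ be the center of $X$, and let $\gamma_0$ be $\partial_x\phi(x_0,\cdot)$ minus its tangent line at the center of $J$. Define $\tilde F_J$ and $\tilde F_{J'}$ by replacing $\phi(x,s)$ with $\phi(x_0,s)+(x-x_0)\gamma_0(s)$. By the observation, for $x\in X$ this changes the $L^6(W_I)$ norms of $F_J(\cdot,x)$ and $F_{J'}(\cdot,x)$ by bounded factors.

Rescale $J$ to $[0,1]$. The intervals $I$ and $X$ acquire the lengths $\delta|I|$ and $R\delta^2|X|$, both $\gtrsim(\delta/\delta')^2$. So \eqref{BD} decouples $\tilde F_J$ into the $\tilde F_{J'}$. Applied on $J'$, the observation gives for all real $x$
\[
\|\tilde F_{J'}(\cdot,x)\|_{L^6(W_I)}\lesssim(1+|x-x_0|/|X|)^C\|\tilde F_{J'}(\cdot,x_0)\|_{L^6(W_I)},
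\]
and the two norms are comparable for $x\in X$. If the exponent of $W_X$ is large enough, we may thus replace $W_X$ by $\mathbf 1_X$. Returning to $F$ and summing over $X$ by Minkowski's inequality, we obtain $\|F_J\|^2\lesssim R^\epsilon\sum_{J'}\|F_{J'}\|^2$.

Starting from length $1$, we reach in $j$ steps any length $\gtrsim R^{-1/2+2^{-j-1}}$. Fix $j$ large and cover the remaining scales by the Cauchy--Schwarz inequality. Since the loss in each step is an arbitrarily small power of $R$, the lemma follows.
\end{proof}

\begin{lemma}\label{lemmoment}
Under the hypotheses of Proposition \ref{propsix}, for all $v$ and $x'$,
\[
\int_\tau^{4\tau}\int_0^\infty\big|\tau^{\frac{d-1}2}G(t,x,x',tSv)\big|^6dx\,dt\lesssim K^\epsilon\tau\xi^2K^{-3}.
\]
The same holds with the roles of $x$ and $x'$ exchanged.
\end{lemma}

\begin{proof}
The two statements have the same proof. The error in \eqref{sum} is supported in $x\lesssim K^2$ and is negligible. By a partition of unity, restrict $\omega_k$ to one of $O(1)$ intervals $J_0$ whose length is a small multiple of $\xi^2$. Then $x$ may be restricted to an interval $X_0$ of length $\sim\xi^2$, with $z(x,\omega)\sim z(x',\omega)\sim\xi^2$ on $X_0\times J_0$. Expand the localized weight $B$ in a Fourier series in $k$. Its coefficients decay rapidly, uniformly in $(t,x)$. Cover $[\tau,4\tau]$ by intervals $I$ of length $K^{-\epsilon}\tau$. It then suffices to prove, uniformly in $\sigma\in\R$, that
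\begin{equation}\label{mean}
\frac1{|I||X_0|}\int_{X_0}\int_\R|F|^6W_I\,dt\,dx\lesssim K^{C\epsilon}(K\xi^2)^3,\qquad F(t,x)=\sum_{\omega_k\in J_0}e^{i(f(k)+\sigma k)}.
\end{equation}

Let $m_0=K^\epsilon\max(1,K^3/N)$. Since $N\xi^2\geq K^2$, we have $m_0\leq K^{1+\epsilon}\xi^2$. Call a sum over $O(m_0)$ consecutive terms of $F$ a block. For $t\in[\tau/2,5\tau]$, every block is $O(K^\epsilon m_0^{1/2})$, uniformly in $\sigma$. This is the first test in \eqref{vdc} if $N\leq K^3$, and is trivial otherwise. The other values of $t$ contribute negligibly if $M$ is large in terms of $\epsilon$. As there are $O(1+K\xi^2/m_0)$ blocks, \eqref{mean} will follow once $F$ is decoupled into blocks. We do this in two steps.

\emph{First step.} Use $\varpi(\omega)$ as the frequency variable, and rescale $\varpi(J_0)$ and $X_0$ to $[0,1]$. By \eqref{gc},
\[
\partial_\varpi^2\partial_x\phi=\pm\tfrac14g_c^{-3}z^{-3/2}\big(1+O(K^2/S^2)\big).
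\]
So Lemma \ref{lemdec} applies with $R=\xi^3$; the rescaled time interval has length $\sim\xi^2|I|\geq R$. It decouples $F$ into sums of $O(\max(m_0,m_1))$ consecutive terms, where $m_1=K\xi^{1/2}\lesssim K^{3/2}$. If $m_0\geq m_1$, we are done.

\emph{Second step.} Otherwise, fix $x$ and one of these sums, with indices $k=k_0+j$, $0\leq j\lesssim m_1$. Write
\[
\varpi(\omega(k_0+j))=\varpi(\omega(k_0))+\kappa j+\gamma(j),\qquad\gamma(0)=\gamma'(0)=0 .
\]
Then $\kappa\sim K^{-1}$, $|\gamma''|\sim K^{-4}$ and $|\gamma'''|\lesssim K^{-7}$. In particular $|\gamma|\lesssim K^{-1}$. The modulus of our sum is $|\tilde F(t,\kappa t)|$, where
\[
\tilde F(t,\vartheta)=\sum_jc_je^{-i(j\vartheta+t\gamma(j))}
\]
is $2\pi$-periodic in $\vartheta$. Its frequencies in $t$ are $O(1/K)$, so for every $M'$
\[
|\tilde F(t,\kappa t)|^6\lesssim\int|\tilde F(t',\kappa t)|^6K^{-1}\langle(t-t')/K\rangle^{-M'}dt'.
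\]
Integrate in $t$ against $W_I$. Since $\kappa t$ runs through a period in time $\sim K\leq|I|$, we obtain
\[
\int|\tilde F(t,\kappa t)|^6W_I\,dt\lesssim\int_\R\int_0^{2\pi}|\tilde F(t,\vartheta)|^6W_I(t)\,d\vartheta\,dt .
\]
Now apply \eqref{BD} with $s\sim j/m_1$ and $\delta=m_0/m_1$, in the variables $(m_1\vartheta,m_1^2K^{-4}t)$. By periodicity the interval in $\vartheta$ can be taken as long as needed. The rescaled time interval has length $m_1^2K^{-4}|I|\geq\delta^{-2}$, because $m_0^2\geq K^{3+\epsilon}/N$. At each $(t,\vartheta)$, each resulting piece of $\tilde F$ has the modulus of a block of $F$, with $\sigma$ replaced by $\sigma+\kappa t-\vartheta$. This proves \eqref{mean}.
\end{proof}

It remains to pass to the operator. We cut the tangential frequencies into boxes. The corresponding pieces of $G$ will be almost orthogonal in $L^2$, and will also be concentrated on essentially disjoint tubes. Put
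\[
\delta_0=(\tau S^2)^{-1/2},\qquad\delta_1=\max(\delta_0,K^2/S^2).
\]
From $K^2\leq\tau\lesssim S$ we get
\begin{equation}\label{deltas}
\delta_1^2\lesssim\delta_0\lesssim K^{-3},\qquad\delta_1/\delta_0\lesssim\max(1,K^2\tau^{-1/2})=K/H .
\end{equation}

Cover the support of $\psi$ by a grid of cubes of side $\delta_1$. Cover each cube by a lattice of parallel boxes $P$, with one side of length $\delta_1$ and $d-2$ sides of length $\delta_0$. The first side points in the direction of $\nabla g\neq0$ at the center of the cube. Let $\eta_P$ be the center of $P$, and let $|\cdot|_P$ be the norm whose unit ball is $P-\eta_P$. Choose a smooth partition of unity $(\psi_P)$ adapted to these boxes. Choose also functions $\tilde\psi_P$ adapted to them, with boundedly overlapping supports and $\tilde\psi_P\psi_P=\psi_P$. With $D_y=-i\nabla_y$, set
\[
G_P=\mathbf 1_{[\tau,4\tau]}(t)\,\psi_P(D_y/S)G,\qquad d_P(t,y)=\Big|\frac y{tS}-2\eta_P\Big|_P,\qquad W_P=\langle d_P\rangle^{-2d}.
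\]
Summing first over the boxes of one cube and then over the cubes, we see that $\sum_PW_P\lesssim1$. The convolution kernels of $\psi_P(D_y/S)$ and $\tilde\psi_P(D_y/S)$ are bounded in $L^1$, and remain so after multiplication by any power of $\langle y/\tau^{1/2}\rangle$. A translation of $y$ by $\tau^{1/2}$ changes $d_P$ by $O(1)$.

For every $M$,
\begin{equation}\label{tail}
|G_P|\lesssim K^3\tau^{-\frac{d-1}2}\langle d_P\rangle^{-M}.
\end{equation}
To see this, fix $k$. The gradient of the phase in $\eta$ is $tS^2(v-2\eta-\omega_kS^{-2}\nabla g^2)$. On the support of $\psi_P$, the vector $\omega_kS^{-2}\nabla g^2$ is $O(\delta_1)$ along the long axis of $P$ and $O(\delta_1^2)=O(\delta_0)$ across it. So, if $d_P\gg1$, the derivative of the phase along one of the axes is $\gtrsim d_P/\delta_0$. The higher derivatives of the phase are $O(\delta_0^{-2})$. Each derivative of the amplitude costs $O(\delta_0^{-1}+K^2\xi)=O(\delta_0^{-1})$. Hence each integration by parts gains $d_P^{-1}$. Finally $S^{d-1}|P|\lesssim K\tau^{-(d-1)/2}$ and $\sum_{\omega_k\sim K^2}1/L'(\omega_k)\lesssim K^2$, which gives \eqref{tail}.

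For a kernel $\mathcal K(t,x,x',y)$, write
\[
\|\mathcal K\|_{[p]}=\max\Big(\sup_{x'}\|\mathcal K\|_{L^p_{t,x,y}},\ \sup_x\|\mathcal K\|_{L^p_{t,x',y}}\Big).
\]
For $R\geq1$, the set $\{d_P\leq R\}$ is a union of lines $y=tSv$, and its sections at fixed $t$ have measure $\sim R^{d-1}\tau^{(d-1)/2}\delta_1/\delta_0$. Lemma \ref{lemmoment}, integrated in $v$, bounds the $L^6$ norm of $G$ on this set. By Minkowski's inequality, $G_P$ obeys the same bound on $\{d_P\leq K^\epsilon\}$. Outside that set we use \eqref{tail}, recalling that $x,x'\lesssim K^2$. With \eqref{deltas}, and after renaming $\epsilon$, this gives
\begin{equation}\label{GP}
\sup_P\|G_P/W_P\|_{[6]}\leq\mathcal M,\qquad\mathcal M^6=CK^\epsilon\tau^{1-\frac52(d-1)}(\xi/K)^2H^{-1}.
\end{equation}

Put $\mathcal K_P=G_P/(\mathcal MW_P)$. For $0\leq\operatorname{Re}\zeta\leq1$, let $\mathcal G_\zeta$ be the operator, of convolution type in $(t,y)$, with kernel
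\[
\sum_P\tilde\psi_P(D_y/S)\Big(W_P\,|\mathcal K_P|^{6\zeta}\frac{\mathcal K_P}{|\mathcal K_P|}\Big),
\]
where the bracket is zero if $\mathcal K_P=0$.

If $\operatorname{Re}\zeta=0$, this kernel is bounded by $C\sum_PW_P\lesssim1$. So $\mathcal G_\zeta$ is bounded from $L^1$ to $L^\infty$. If $\operatorname{Re}\zeta=1$, each bracket has $\|\cdot\|_{[1]}\leq1$, and by Schur's test it defines an operator of norm at most $1$ on $L^2$. These operators commute with $\tilde\psi_P(D_y/S)$, and the supports of the $\tilde\psi_P$ overlap boundedly. So $\mathcal G_\zeta$ is bounded on $L^2$.

By Stein's interpolation theorem, $\mathcal G_{1/6}$ is bounded from $L^{12/11}$ to $L^{12}$. Its kernel is $\mathcal M^{-1}\mathbf 1_{[\tau,4\tau]}G$. Therefore
\[
\cN_{12,12}^6\lesssim\tau^{\frac52(d-1)-1}\mathcal M^6\lesssim K^\epsilon(\xi/K)^2H^{-1}.
\]
This proves Proposition \ref{propsix}, and completes the proofs of Theorems \ref{thm1} and \ref{thm2}.\qed

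\end{document}
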